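# Multilevel Branching Systems with Infinite Variance: Persistence, Clan Recurrence and Occupation Time Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider particle systems with any number $k$ of levels of critical branching, where level $j$ has $(1+\beta_j)$-branching, $0<\beta_j\le1$. Put $\Sigma=\sum_j1/\beta_j$. For symmetric $\alpha$-stable motion in $\mathbb R^d$ we prove that the system is persistent if and only if $d>\alpha\Sigma$, and that its equilibrium clans are transient if and only if $d>\alpha(\Sigma+1)$. When $\beta=\min_j\beta_j<1$, we obtain the occupation time limits in every dimension. In the persistent range they are $(1+\beta)$-stable, whichever level attains the minimum. If $m$ levels attain it, the norming contains the factor $(\log T)^{(m-1)/(1+\beta)}$. This decides a conjecture of Dawson, Gorostiza and Wakolbinger: for two levels, the classical norming corresponds exactly to clan transience if $\beta_1\ne\beta_2$, and it never applies if $\beta_1=\beta_2<1$. The two dichotomies and the limit theorem for transient clans hold for a class of motions on Abelian groups that includes hierarchical random walks.

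**Contents.** 1. Introduction. 2. General notions, results and comments. 3. Two examples of individual motions. 4. Definitions of constants and functionals. 5. Proofs. Appendix. References.

## 1. INTRODUCTION

Let $X_t$ be a critical branching particle system with constant intensity $\lambda$, and let $Y_t=\int_0^t(X_s-\lambda)\,ds$ be its occupation time fluctuation. Three questions describe its long time behavior. Is the intensity retained as $t\to\infty$? If so, do the clans of the equilibrium keep returning to bounded sets? What are the size and the limit law of $Y_t$? We answer them for the multilevel systems of Dawson and Hochberg⁽⁷⁾, in which particles, families of particles, families of families, and so on, are copied or removed as a whole.

We first recall what is known for one level, with $\alpha$-stable motion and $(1+\beta)$-branching. The system is persistent exactly when $d>\alpha/\beta$ (Gorostiza and Wakolbinger⁽⁹⁾). Following Iscoe⁽¹¹⁾, the fluctuation limits for $\beta<1$ were found by Bojdecki et al.⁽³,⁴⁾ and Miłoś⁽¹⁴⁾, and the case $d=\alpha/\beta$ was treated by Talarczyk⁽¹⁶⁾. Clan recurrence was settled for binary branching Brownian motion by Stöckl and Wakolbinger⁽¹⁵⁾, and the general threshold $\alpha(1+1/\beta)$ was conjectured in Ref. 3. Aurillard⁽¹⁾ studies the related recurrence problem for one-level branching random walks with stable offspring laws.

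For two levels with finite variance, dimension 4 is critical for persistence under Brownian motion (Wu⁽¹⁷⁾, Gorostiza et al.⁽⁸⁾). Hochberg and Wakolbinger⁽¹⁰⁾ proved non-persistence of two-level particle systems in low dimensions, and hierarchical equilibria are studied in Ref. 6. Dawson, Gorostiza and Wakolbinger⁽⁵⁾ obtained the Gaussian fluctuation limits for up to two levels. For two levels with infinite variance they treated one case, namely $\beta_2<\beta_1$ in high dimensions. They conjectured that the regime of the classical norming is the regime of clan transience.

We treat all $k$, all exponents with $\beta=\min\beta_j<1$, and all dimensions. With $\Sigma$ and $m$ as in the abstract, the norming $a_T$ and the limit of $Y_{Tt}/a_T$ are as follows.

| Dimension | Equilibrium clans | $a_T^{1+\beta}$ | Limit |
|---|---|---|---|
| $d<\alpha\Sigma$ | none | $T^{1+\beta}$ | $-t\lambda$ |
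| $d=\alpha\Sigma$ | none | $T^{1+\beta}$ | continuous random process times $\lambda$ |
| $\alpha\Sigma<d<\alpha(\Sigma+1)$ | recurrent | $T^{1+\beta(\Sigma+1-d/\alpha)}(\log T)^{m-1}$ | continuous stable process times $\lambda$ |
| $d=\alpha(\Sigma+1)$ | recurrent | $T(\log T)^m$ | stable Lévy process times $\lambda$ |
| $d>\alpha(\Sigma+1)$ | transient | $T(\log T)^{m-1}$ | stable field with independent increments |

The method of Refs. 5 and 11 linearizes the log-Laplace equation of the top level. This needs a moment of order $1+\beta_k$ of the lower levels, which is infinite unless $\beta_k$ is the unique smallest exponent. We use instead the backward tree, which is due to Kallenberg⁽¹²⁾ and was developed for one and two levels in Refs. 9 and 10. There are two new ingredients. First, Jensen's inequality bounds the Laplace exponent from above under the Palm measure and from below under the clan measure, and the two bounds agree asymptotically. Second, the rescaled systems are monotone in the scale, which gives their limits without constructing multilevel superprocesses.

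Section 2 contains the general results and Section 3 the examples. Section 4 defines the constants and functionals in the limits, and Section 5 gives the proofs. The backward tree is constructed in the Appendix.

## 2. GENERAL NOTIONS, RESULTS AND COMMENTS

### 2.1. The individual motion

Let $S$ be a locally compact, second countable Abelian group with Haar measure $\lambda$. "Bounded" means relatively compact. The motion is càdlàg and has stationary independent increments with strictly positive symmetric densities $p_t$. Its semigroup is $P_t$, and $G_t=\int_0^tP_s\,ds$, $G=G_\infty$. Test functions $\varphi$ belong to $\mathcal C_c^+(S)$. We assume that for some $\kappa>0$ and every $\varphi$:

**(M1)** $\|P_t\varphi\|_\infty\le C(1+t)^{-\kappa}$.

**(M2)** For each $\varepsilon>0$ there are sets $B_s$, $s\ge1$, with $\lambda(B_s)\le C_\varepsilon s^\kappa$ and $\int_{B_s^c}P_u\varphi\,d\lambda\le\varepsilon$ for all $u\le2s$.

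The order of transience in Ref. 5 corresponds to $\kappa-1$.

### 2.2. The $k$-level system

A *0-unit* is a particle. A *$j$-unit* is a finite, possibly empty, collection of $(j-1)$-units. A *singleton* contains exactly one unit of each lower order. For a unit $\mu$, $\langle\mu,f\rangle$ is the sum of $f$ over its particles.

Particles move independently. *Level $j$ branching*, $1\le j\le k$, replaces each $(j-1)$-unit, at rate $V_j>0$, by a random number of copies of itself. This number has generating function
$$z+\frac{(1-z)^{1+\beta_j}}{1+\beta_j},\qquad 0<\beta_j\le1 .$$
The copies stay in the same $j$-unit. A $k$-unit followed through time is a *clan*.

Level $j$ acts only after time $\tau_j$, where $\tau_1\le\dots\le\tau_k\le0$. For finite $\tau$, the system up to time $\tau_1$ is a stationary Poisson system of singleton clans with intensity $\lambda$. The values $\tau_j=-\infty$ are defined by a limit in distribution (Appendix A.2). We write $Q$ for the intensity measure of the clans, and $X_t$ for the counting measure of all particles.

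In the theorems each $\tau_j$ is $0$ or $-\infty$. This includes the Poisson start $\tau=0$, the start $(-\infty,0)$ used for two levels in Ref. 5, and the *equilibrium* $\tau\equiv-\infty$. We put
$$\Sigma=\sum_{j=1}^k\frac1{\beta_j},\qquad \Delta=\Sigma+1-\kappa,\qquad \beta=\min_j\beta_j,\qquad M=\{j:\beta_j=\beta\},\qquad m=|M|.$$
For $\kappa>\Sigma$ the norming is
$$a_T=\big(T\ell_T(\log T)^{m-1}\big)^{1/(1+\beta)},\qquad 
\ell_T=\begin{cases}T^{\beta\Delta},&0<\Delta<1,\\ \log T,&\Delta=0,\\ 1,&\Delta<0.\end{cases}$$

### 2.3. Main results

**Theorem 2.3.1.** (a) If $\kappa\le\Sigma$, then $X_t(B)\to0$ in probability for every bounded $B$.

(b) If $\kappa>\Sigma$, then $X_t$ converges in distribution to the equilibrium state, which has intensity $\lambda$.

We identify a clan with its occupation measure on $\mathbb R\times S$. It is *transient* if, for each bounded open $B$, it gives no mass to $[u,\infty)\times B$ for some $u$. It is *recurrent* if it gives infinite mass to $[0,\infty)\times B$ for every nonempty open $B$.

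**Theorem 2.3.2.** In equilibrium, $Q$-almost every clan is recurrent if $\Sigma<\kappa\le\Sigma+1$, and transient if $\kappa>\Sigma+1$.

The constant $c_*$ and the functional $K$ below are defined in Section 4.

**Theorem 2.3.3.** Let $\beta<1$ and $\kappa>\Sigma+1$. The finite-dimensional distributions of $\langle Y_{Tt},\varphi\rangle/a_T$, indexed by $(t,\varphi)$, converge as $T\to\infty$. The limit $\mathcal Z$ is $(1+\beta)$-stable, has stationary independent increments, and satisfies
$$E\exp\{-\langle\mathcal Z_t,\varphi\rangle\}=\exp\{c_*tK(\varphi)\},\qquad 0<K(\varphi)<\infty\ \text{ for }\varphi\ne0 .$$

### 2.4. Comments on the results

1. The thresholds have a simple heuristic explanation. The relatives that separated from a given particle within time $r$ number about $r^\Sigma$ and occupy a volume $r^\kappa$. They contribute $r^{\Sigma-\kappa}$ to the local density and $r^\Delta$ to the occupation time.

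2. A large fluctuation comes from one large branching event at each level of $M$, in increasing order of level, each event copying the offspring of the preceding one. The tail of the product of the $m$ offspring numbers produces the logarithm. In particular, the highest level need not determine the norming.

3. For $k=2$ the exponent $c_*K(\varphi)$ equals
$$\begin{aligned}
&\frac{V_2}{1+\beta}\int\langle\mu,G\varphi\rangle^{1+\beta}R^1_\infty(d\mu)&&\text{if }\beta_2<\beta_1,\\
&\frac{V_1}{1+\beta}\int E\Big(\int_0^\infty Z_uP_u\varphi(y)\,du\Big)^{1+\beta}\lambda(dy)&&\text{if }\beta_1<\beta_2,\\
&\frac{V_1V_2\,\beta}{(1+\beta)^2\Gamma(1-\beta)}\int_0^\infty\langle\lambda,(P_sG\varphi)^{1+\beta}\rangle\,ds&&\text{if }\beta_1=\beta_2 .
\end{aligned}$$
Here $R^1_\infty$ is the one-level equilibrium canonical measure, and $Z$ is the Galton–Watson process of level 2. The first line agrees with Theorem 2.5.2 of Ref. 5.

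4. Theorem 2.3.1 is known for $k=1$, and for $k=2$ it overlaps with Refs. 8, 10 and 17. The case $k=1$ of Theorem 2.3.2 gives the equilibrium case of the conjecture in Ref. 3. We do not treat fluctuations when all $\beta_j=1$, nor offspring laws other than those of Subsection 2.2.

## 3. TWO EXAMPLES OF INDIVIDUAL MOTIONS

### 3.1. The symmetric $\alpha$-stable process

Here $S=\mathbb R^d$, $0<\alpha\le2$, and (M1), (M2) hold with $\kappa=d/\alpha$ by self-similarity. Thus Theorem 2.3.3 covers $d>\alpha(\Sigma+1)$. The next two theorems cover the other dimensions. Convergence is joint for finitely many test functions.

**Theorem 3.1.1.** Let $\beta<1$.

(a) If $\alpha\Sigma<d<\alpha(\Sigma+1)$, then $(\langle Y_{Tt},\varphi\rangle/a_T)_{t\ge0}$ converges in distribution in $C[0,\infty)$ to $\langle\lambda,\varphi\rangle\zeta$. The process $\zeta$ is nondegenerate, $(1+\beta)$-stable and self-similar with index $(1+\beta\Delta)/(1+\beta)$. For step functions $\chi\ge0$ with bounded support,
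$$E\exp\Big\{-\int\chi\,d\zeta\Big\}=\exp\{c_*K^\tau(\chi)\}.$$

(b) If $d=\alpha(\Sigma+1)$, the finite-dimensional distributions converge to those of $\langle\lambda,\varphi\rangle\zeta$. Here $\zeta$ is the Lévy process with $Ee^{-\theta\zeta_t}=\exp\{c_*K_0t\theta^{1+\beta}\}$, $\theta\ge0$, and $0<K_0<\infty$.

**Theorem 3.1.2.** Let $\beta<1$ and $\tau=0$.

(a) If $d=\alpha\Sigma$, then $(\langle Y_{Tt},\varphi\rangle/T)_{t\ge0}$ converges in distribution in $C[0,\infty)$ to $\langle\lambda,\varphi\rangle\zeta$, where $\zeta_t$ is nondegenerate for $t>0$.

(b) If $d<\alpha\Sigma$, then $T^{-1}\int_0^T\langle X_s,\varphi\rangle\,ds\to0$ in probability.

Comparing the normings with Theorem 2.3.2 gives the answer to the conjecture of Ref. 5.

**Corollary 3.1.1.** Let $\beta<1$ and $d>\alpha\Sigma$. Then $(T(\log T)^{m-1})^{-1/(1+\beta)}Y_T$ has a nondegenerate limit if and only if the equilibrium clans are transient. The classical norming $T^{1/(1+\beta)}$ applies if and only if the clans are transient and $m=1$.

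### 3.2. The $c$-hierarchical random walk

On the hierarchical group of order $N$, this walk makes jumps longer than $i$ at a rate proportional to $(c/N)^i$, and a ball of radius $i$ has $N^i$ points. This gives (M2) with $\kappa=\log N/\log(N/c)$. Condition (M1) follows from $p_t(x)\le p_t(0)=O(t^{-\kappa})$ (Ref. 5, Lemma 3.1.1(a)).

Hence the system is persistent if and only if $c>N^{1-1/\Sigma}$. Its clans are transient if and only if $c>N^{\Sigma/(\Sigma+1)}$, and this is the range of Theorem 2.3.3.

### 3.3. Comment on an earlier condition

Proposition 3.2.2 in the arXiv version of Ref. 5 states that the first integral in Comment 3 is finite only if $d>\alpha(1+\beta_2^{-1}(1+\beta_1^{-1}))$. By Theorem 2.3.3, the weaker condition $d>\alpha(1+\beta_1^{-1}+\beta_2^{-1})$ suffices. In the proof given there, the mass scaling factor $|x|^{\alpha/\beta_1}$ should be raised to the power $\beta_2$.

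For $\beta_1=1$ this can be checked directly. The Palm formula and Jensen's inequality bound the integral by $\langle\lambda,G\varphi\,(G\varphi+\frac12V_1G^2\varphi)^{\beta_2}\rangle$, which is finite for $d>\alpha(2+1/\beta_2)$.

## 4. DEFINITIONS OF CONSTANTS AND FUNCTIONALS

Let $\beta<1$ and $\kappa>\Sigma$. Write $M=\{j_1<\dots<j_m\}$, $V_M=\prod_{j\in M}V_j$, $\Sigma'=\Sigma-m/\beta$, and
$$c_m=\frac{(\beta/\Gamma(1-\beta))^{m-1}}{(1+\beta)(m-1)!},\qquad \vartheta=\frac{1-\max(\Delta,0)}{1+\beta},\qquad c_*=V_Mc_m\vartheta^{m-1}.$$

Put $j_0=0$ and $j_{m+1}=k+1$. The levels outside $M$ form the blocks $J_i=\{j:j_i<j<j_{i+1}\}$, $0\le i\le m$. The letter $\mathbf s$ always denotes a vector $s_1<\dots<s_m$ with $s_i>\tau_{j_i}$. Let $Q_{\mathbf s}$ be the product measure governing the following objects.

* $\eta$ is the particle configuration at time $s_1$ of a clan with only the levels $J_0$, under the intensity measure of such clans. If $J_0=\emptyset$, then $\eta=\delta_y$ under $\lambda(dy)$.
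* For $1\le i\le m$, $Z^i_u$ is the number of particles at time $u$ in a motionless clan with the levels $J_i$, started from a singleton at time $s_i$. If $J_i=\emptyset$, then $Z^i\equiv1$.

Each level keeps its rate, exponent and starting time. For a nonnegative function $\Phi=(\Phi_u(x))$ of time and space, put
$$A_{\mathbf s}(\Phi)=Z^1_{s_2}\cdots Z^{m-1}_{s_m}\int_{s_m}^\infty Z^m_u\,\langle\eta,P_{u-s_1}\Phi_u\rangle\,du .\tag{4.1}$$
We regard $\varphi$ as constant in time. Indicators of intervals act on the time variable.

Take $\tau\equiv-\infty$ and $s_1=0$, and write $d\mathbf s'=ds_2\cdots ds_m$, with no integration if $m=1$. Define
$$K(\varphi)=\int Q_{\mathbf s}[A_{\mathbf s}(\varphi)^{1+\beta}]\,d\mathbf s',\tag{4.2}$$
$$K_0\langle\lambda,\varphi\rangle^{1+\beta}=\frac1{\log2}\lim_{L\to\infty}\int Q_{\mathbf s}\big[A_{\mathbf s}(1_{[L,2L]}\varphi)\,A_{\mathbf s}(\varphi)^\beta\big]\,d\mathbf s'.\tag{4.3}$$

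A superscript $(n)$ means that all branching rates are multiplied by $n$. For stable motion, finite $\tau$ and $\delta>0$, with the convention $P_t\delta_0=p_t$, let
$$K^{\tau,\delta}_{\mathbf s}(\chi)=\inf_{n\ge1}n^{-\beta\Sigma'}Q^{(n)}_{\mathbf s}\big[A_{\mathbf s}(1_{[s_1+\delta,\infty)}\chi\otimes\delta_0)^{1+\beta}\big].$$
For general $\tau$, let
$$K^\tau(\chi)=\lim_{\delta\downarrow0}\int K_{\mathbf s}^{\tau\vee(-1/\delta),\,\delta}(\chi)\,d\mathbf s.\tag{4.4}$$
The existence of the limits (4.3) and (4.4) is part of Theorem 3.1.1. If all the exponents are equal, then
$$K^\tau(\chi)=\int\!\!\int_{\mathbb R^d}\Big(\int_{s_k}^\infty\chi(u)p_{u-s_1}(y)\,du\Big)^{1+\beta}dy\,d\mathbf s .$$
For $k=1$ and $\tau=0$ this gives the process of Ref. 3.

## 5. PROOFS

Appendix A.1 should be read at this point. It defines the backward tree $\mathbb P_{t,x}$, its Poisson process $\Pi$ of events, and chains. For one clan or tree let $F(\Phi)=\int\langle X_u,\Phi_u\rangle\,du$. For the whole system let $Y(\Phi)=\int\langle X_u-\lambda,\Phi_u\rangle\,du$. Put
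$$\psi(y)=e^{-y}-1+y,\qquad g(y)=\frac{\psi(y)}y=\int_0^1(1-e^{-\theta y})\,d\theta .$$
The function $\psi$ is increasing and convex. The function $g$ is increasing, concave, subadditive and at most $1\wedge y$.

We abbreviate $\iint\Phi_t(x)\mathbb E_{t,x}[\,\cdot\,]\lambda(dx)\,dt$ to $\int\Phi\,\mathbb E_{t,x}[\,\cdot\,]$. If $\tau$ is finite or $\kappa>\Sigma$, the Palm formula gives
$$\Psi(\Phi):=\log Ee^{-Y(\Phi)}=Q[\psi(F(\Phi))]=\int\Phi\,\mathbb E_{t,x}\,g(F(\Phi)).$$
Constants $C$ may depend on the test functions, but not on $T$, $t$, $x$ or $\tau$, unless $\tau$ has been fixed.

### 5.1. An estimate on the backward tree

For $r\ge1$ and $0<T\le\infty$ put
$$U_j(r)=r^{-1/\beta_j}\Big(1+\sum_{(s,j,N)\in\Pi,\ s\ge t-r}N\Big),\qquad b_T(r)=r^\Delta(1\wedge T/r).$$
The sum has Laplace exponent at most $V_jr\theta^{\beta_j}$. Hence
$$\mathbb P_{t,x}(U_j(r)>y)\le Cy^{-\beta_j}.\tag{5.1.1}$$
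The processes $U_j$ are independent. We say that $\Phi$ has *duration* $T$ if $0\le\Phi_u\le\varphi$ and $\Phi$ vanishes outside a time interval of length $T$.

**Lemma 5.1.1.** If $\kappa>1$ and $\Phi$ has duration $T$, then
$$\mathbb E_{t,x}[F(\Phi)\mid\Pi]\le C\sum_{n\ge0}b_T(2^n)\prod_{j=1}^kU_j(2^{n+1}).\tag{5.1.2}$$
The $n$-th term bounds the contribution of the chains with age in $[2^n,2^{n+1})$. The bound with $T=1$ also holds for $\langle X_t,\varphi\rangle$.

*Proof.* Consider a chain with first time $\sigma$ and age in $[2^n,2^{n+1})$. For $u\ge\sigma$ we have $u+t-2\sigma\ge\max(t-\sigma,|u-t|)$. By (A.1.1) and (M1), the chain contributes at most the product of its marks times
$$C\int_{\{u:\Phi_u\ne0\}}(2^n+|u-t|)^{-\kappa}du\le C2^{-n\kappa}(2^n\wedge T).$$
The same bound holds for the empty chain, with $n=0$. A chain has at most one event of each level. So the products of marks sum to at most $2^{(n+1)\Sigma}\prod_jU_j(2^{n+1})$. For $\langle X_t,\varphi\rangle$, take $u=t$ instead of integrating. □

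The product in (5.1.2) has bounded moments of every order less than $\beta$. Thus the series is a.s. finite if $\kappa>\Sigma$ and $T<\infty$, and also if $\kappa>\Sigma+1$ and $T=\infty$.

### 5.2. Persistence and clan recurrence

Let $\mathcal S_t$ be the semigroup of one $(k-1)$-unit with all its levels acting. Let $R_\theta$ be the intensity measure of $(k-1)$-units after time $\theta$, started from singletons with intensity $\lambda$. The descendants of any one particle evolve as if started from a singleton.

**Lemma 5.2.1.** (a) The probability $q_j(t)$ that a singleton $j$-unit, with all its levels acting, contains a particle after time $t$ is at most $Ct^{-(1/\beta_1+\dots+1/\beta_j)}$.

(b) If $0\le v(\mu)\le\langle\mu,f\rangle$ and $\theta\ge s>0$, then
$$R_\theta[v;\ v\le\varepsilon s^{-1/\beta_k}]\le\langle\lambda,\ P_sf\wedge C\varepsilon s^{-\Sigma}\rangle .$$

*Proof.* (a) We have $q_0=1$. At time $t/2$ the expected number of $(j-1)$-units containing a particle is $q_{j-1}(t/2)$. Each has a descendant under level $j$ branching at time $t$ with probability $(1+V_j\beta_jt/(2+2\beta_j))^{-1/\beta_j}$. Now use induction.

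(b) Group the particles by their ancestors at time $\theta-s$, which have intensity $\lambda$. Subadditivity of the minimum gives
$$R_\theta[\langle\cdot,f\rangle\wedge y]\le\langle\lambda,P_sf\wedge yq_{k-1}(s)\rangle.$$
Take $y=\varepsilon s^{-1/\beta_k}$. □

*Proof of Theorem 2.3.1.* By the Palm formula,
$$h(t):=-\log Ee^{-\langle X_t,\varphi\rangle}=\int\varphi(x)\,\mathbb E_{t,x}[1-g(\langle X_t,\varphi\rangle)]\,\lambda(dx).$$
Observing at time $t$ is the same as observing at time $0$ with starting times $\tau-t$. Thus $h(t)$ decreases to its equilibrium value. If $\kappa>\Sigma$, the limiting tree is locally finite, so the limit has intensity $\lambda$ (Appendix A.2). This proves (b).

For (a) it suffices, by the same monotonicity, to take $\tau=0$. Suppose that $h\ge\delta>0$. For a clan started from one $(k-1)$-unit $\mu$, let
$$v_s(\mu)=1-E_\mu e^{-\langle X_s,\varphi\rangle}\le\langle\mu,P_s\varphi\rangle .$$
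With $c=V_k/(1+\beta_k)$, the usual branching equation is
$$v_t+c\int_0^t\mathcal S_{t-s}(v_s^{1+\beta_k})\,ds=\mathcal S_tv_0 .$$
It gives $R_{t-s}[v_s]\ge R_0[v_t]=h(t)\ge\delta$, and
$$c\int_0^tR_{t-s}[v_s^{1+\beta_k}]\,ds\le\langle\lambda,\varphi\rangle.\tag{5.2.1}$$

Since $\kappa\le\Sigma$, (M2) allows us to choose $\varepsilon$ so that $\langle\lambda,P_{2s}\varphi\wedge C\varepsilon s^{-\Sigma}\rangle\le\delta/2$ for all $s\ge1$. By Lemma 5.2.1(b),
$$R_{t-s}[v_s^{1+\beta_k}]\ge\frac{\delta\varepsilon^{\beta_k}}{2s},\qquad 1\le s\le t/2.$$
This contradicts (5.2.1) for large $t$. □

*Proof of Theorem 2.3.2.* Let $B,B'$ be nonempty bounded open sets. The function $G_11_{B'}$ is positive and lower semicontinuous. Hence there is $c_0>0$ with the following property.

**(V)** A particle in $\bar B$ has probability at least $c_0$ of avoiding all branching for one unit of time, and of spending time at least $c_0$ in $B'$ during that period.

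*Transience.* Let $\kappa>\Sigma+1$ and $\varphi\ge1_B$. In the tree with finite $\tau$, apply (V) with $B'=B$ at the first visit to $B$ after a time $u>t$. This gives
$$\mathbb P_{t,x}(B\text{ is visited after }u\mid\Pi)\le c_0^{-2}\,\mathbb E_{t,x}[F(1_{[u,\infty)}\varphi)\mid\Pi].$$
The inequality passes to $\tau\equiv-\infty$ by monotone convergence. By Lemma 5.1.1 with $T=\infty$, the right side tends to $0$ a.s. as $u\to\infty$. The Palm formula transfers the conclusion to $Q$.

*Recurrence.* Let $\Sigma<\kappa\le\Sigma+1$. We first show that, in equilibrium,
$$\delta:=\int\varphi(x)\,\mathbb E_{0,x}[1-g(F(\varphi))]\,\lambda(dx)=0,\tag{5.2.2}$$
where $g(\infty)=1$. Suppose that $\delta>0$, and now put
$$v_s(\mu)=1-E_\mu e^{-F(1_{[0,s]}\varphi)}\le\langle\mu,G_s\varphi\rangle .$$
The Palm formula for $\tau=(-\theta,\dots,-\theta,0)$ and monotonicity give $R_\theta[v_s]\ge\delta s$ for all $\theta$ and $s$.

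Since $\kappa-\Sigma\le1$, (M2) gives $\varepsilon>0$ with $\langle\lambda,P_sG_s\varphi\wedge C\varepsilon s^{-\Sigma}\rangle\le\delta s/2$ for $s\ge1$. As $v_s$ increases in $s$, Lemma 5.2.1(b) yields
$$R_\theta[v_s;\ v_s>\varepsilon r^{-1/\beta_k}]\ge\delta r/2,\qquad 1\le r\le s\le\theta .$$
Therefore, for $1\le s\le\theta$,
$$R_\theta[v_s^{1+\beta_k}]=\int_0^\infty\beta_ky^{\beta_k-1}R_\theta[v_s;v_s>y]\,dy\ge\tfrac12\delta\varepsilon^{\beta_k}\log s .$$
On the other hand, the branching equation for occupation times is
$$v_t+c\int_0^t\mathcal S_{t-s}(v_s^{1+\beta_k})\,ds=\int_0^t\mathcal S_{t-s}\big(\langle\cdot,\varphi\rangle(1-v_s)\big)\,ds .$$
Integrating it against $R_t$ gives $c\int_0^tR_{2t-s}[v_s^{1+\beta_k}]\,ds\le t\langle\lambda,\varphi\rangle$. This is a contradiction for large $t$, and (5.2.2) follows.

By (5.2.2) and the Palm formula, $F(\varphi)\in\{0,\infty\}$ for $Q$-almost every clan. We next use the standard recurrence argument for a stationary measure. On the set where $F(\varphi)=\infty$ and $F(1_{[0,\infty)}\varphi)<\infty$, define $\sigma=\sup\{u:F(1_{[u,\infty)}\varphi)\ge1\}$. Invariance of $Q$ under time shifts gives
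$$Q[F(\varphi);\,\sigma\in[0,1)]=\sum_{n\in\mathbb Z}Q[F(1_{[0,1)}\varphi);\,\sigma\in[n,n+1)]\le\langle\lambda,\varphi\rangle .$$
So this set is null. Using countably many $\varphi$, we see that almost every clan has infinite future occupation time in some bounded open $B$.

It remains to pass from $B$ to any $B'$. In the tree with finite $\tau$, count successive visits to $B$ after time $t$, spaced at least one unit of time apart. By (V), the probability that there are at least $n$ such visits, while the occupation time of $B'$ after $t$ is at most $y$, is at most $P(\mathrm{Bin}(n,c_0)\le y/c_0)$.

If the limiting tree has infinite future occupation time in $B$, then local finiteness forces the number of visits to tend to infinity as $\tau\downarrow-\infty$. Letting $n\to\infty$ shows that the occupation time of $B'$ is then infinite a.s. A countable base of $S$ and the Palm formula complete the proof. □

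### 5.3. Reduction of the Laplace exponent to a moment

In this subsection $\beta<1$ and $\kappa>\Sigma$. Fix $\gamma\in(\beta,1)$ with $\gamma<\beta_j$ for all $j\notin M$. For $n\ge0$ put
$$\omega_n(y)=y^\beta(1+\log^+(1/y))^{n-1}.$$
Let $N_1,\dots,N_m$ be independent, with generating function $1-(1-z)^\beta$, and let
$$\Lambda(y,z)=E[g(yN_1\cdots N_m);\ \min_iN_i\ge z],\qquad z\ge1 .$$
The next lemma is a form of the classical tail estimate for products of Pareto variables.

**Lemma 5.3.1.** (a) Let $U$ be a product of independent variables satisfying (5.1.1), exactly $n$ of which have exponent $\beta$. Then $E[1\wedge yU]\le C\omega_n(y)$.

(b) Put $w=yz^m$. Then $\Lambda(y,z)\le Cz^{-m\beta}\omega_m(w)$. Moreover, $\Lambda(y,z)\sim c_mz^{-m\beta}\omega_m(w)$ as $w\to0$, uniformly in $z\ge1$.

*Proof.* For $n\ge1$ let $\Theta_n$ be a product of $n$ independent variables with tail $x^{-\beta}$, $x\ge1$. Its logarithm has a gamma law, so
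$$P(\Theta_n>x)\sim x^{-\beta}(\beta\log x)^{n-1}/(n-1)!.$$
As $\beta<1$, integration gives $E[1\wedge y\Theta_n]\le C\omega_n(y)$. The factors with larger exponents have finite moments of order $\gamma$, and $\omega_n(xy)\le x^\beta\omega_n(y)$ for $x\ge1$. This proves (a) for $n\ge1$, by stochastic domination. For $n=0$ use $E[1\wedge yU]\le C(1\wedge y^\gamma)$.

For (b), recall that $P(N_i\ge x)\sim x^{-\beta}/\Gamma(1-\beta)$. Conditioning on $\min N_i\ge z$ and applying (a) gives the bound.

Now put $l=\log\log(1/w)$. By (a), the part of $\Lambda$ where some $N_i<lz$ is at most $Cz^{-m\beta}\omega_{m-1}(lw)$, which is negligible. Given $N_i\ge lz$, the variable $N_i/(lz)$ lies stochastically between $(1-o(1))\Theta_1$ and $(1+o(1))\Theta_1$. So the remaining part is asymptotic to
$$\Gamma(1-\beta)^{-m}(lz)^{-m\beta}\int_0^\infty g'(x)\,P(\Theta_m>x/(l^mw))\,dx .$$
Dominated convergence and $\int_0^\infty g'(x)x^{-\beta}dx=\Gamma(1-\beta)/(1+\beta)$ finish the proof. □

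We now realize (4.1) on the backward tree, for $s_m<t$. Let $\eta$ be the configuration of the spine's $(j_1-1)$-unit at time $s_1$. Let $Z^i_u$ count the descendants at time $u$ of the spine's $j_i$-unit of time $s_i$ that lie in the spine's $(j_{i+1}-1)$-unit.

Let $\mathcal G$ be generated by $\Pi$, $\eta$, and the genealogies of these $j_i$-units during $[s_i,s_{i+1}]$, where $s_{m+1}=\infty$. The contents of these units are not included. From now on
$$r=1+t-s_1 .$$

A *tuple* $\mathbf e$ consists of events $(s_i,j_i,N_i)$, $1\le i\le m$, with increasing times. Tuples have intensity $\nu(d\mathbf e)=V_M\,d\mathbf s\otimes\mathrm{Law}(N_1,\dots,N_m)$. We write $\mathbb E^{\mathbf e}_{t,x}$ for the tree with $\mathbf e$ added to $\Pi$. The part of $F$ due to particles whose chain contains $\mathbf e$ is denoted by $F_{\mathbf e}$. Adding $\mathbf e$ does not change $A_{\mathbf s}$.

**Lemma 5.3.2.** (a) $\mathbb E^{\mathbf e}_{t,x}[F_{\mathbf e}(\Phi)\mid\mathcal G]=N_1\cdots N_mA_{\mathbf s}(\Phi)$.

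(b) For measurable $h\ge0$,
$$Q_{\mathbf s}[A_{\mathbf s}(\Phi)h(A_{\mathbf s}(\Phi'))]=\int_{t>s_m}\Phi\,\mathbb E_{t,x}h(A_{\mathbf s}(\Phi')).$$

(c) If $\Phi$ has duration $T\le\infty$, then $\|A_{\mathbf s}(\Phi)\|_{L^\gamma(\mathbb P_{t,x})}\le Cr^{-m/\beta}b_T(r)$.

(d) In (c), discard the events before $t-L$ and the part of $\Phi$ outside $[t-L,t+L]$, where $L\ge1$. If $s_1<t-L$, count all of $A_{\mathbf s}$ as lost. The loss in $A_{\mathbf s}(\Phi)$ has $L^\gamma$-norm at most $Cr^{\Delta-m/\beta}(r/L)^{\varepsilon_0}$, where $\varepsilon_0=(m/\beta-\Delta)/2>0$.

*Proof.* (a) The first event puts $N_1$ additional copies of $\eta$ into one $j_1$-unit. The genealogy of the $j_1$-units is independent of their contents. Along each of its lines these copies follow the ordinary critical dynamics of the levels up to $j_1$. At time $s_2$ their descendants in the spine's $(j_2-1)$-unit therefore have conditional mean measure $N_1Z^1_{s_2}\,\eta P_{s_2-s_1}$. The second event makes $N_2$ additional copies of these descendants. Iteration gives (4.1).

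(b) The variables $\eta,Z^1,\dots,Z^m$ on the tree use disjoint sets of levels, so they are independent. They are the backward trees of the separate blocks, taken at $(s_1,W_{s_1})$ and at the times $s_2,\dots,s_m,t$, respectively. Apply the Palm formula to each block, and use the symmetry of $P_{t-s_1}$.

(c) Chains containing $\mathbf e$ have age at least $r$. By (a) and the proof of Lemma 5.1.1,
$$\mathbb E_{t,x}[A_{\mathbf s}(\Phi)\mid\Pi]\le C\sum_{2^{n+1}>r}2^{-nm/\beta}b_T(2^n)\prod_{j\notin M}U_j(2^{n+1}).$$
The products have bounded moments of order $\gamma$. The coefficients decay geometrically, because $\Delta<1<m/\beta$. Apply Jensen's inequality and the subadditivity of $y^\gamma$.

(d) For the discarded terms, the time integral in the proof of Lemma 5.1.1 is at most
$$C(2^n\vee L)^{1-\kappa}\le C2^{n(1-\kappa)}(2^n/L)^{\varepsilon_0},$$
since $\varepsilon_0\le\kappa-1$. Sum as in (c). □

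For the lower bound fix $\varepsilon\in(0,1)$. Call an event $(s,j,N)$ *big at time $u$* if $j\in M$, $s<u$ and
$$1+u-s\le\min(T^3,T^{-\varepsilon}N^\beta).$$
The expected number of events of $\Pi$ that are big at $t$ is at most $CT^{-\varepsilon}\log T$. Put $\pi_T=\exp(-CT^{-\varepsilon}\log T)$, so that $\pi_T\to1$. Let $\Phi^{\mathbf e}$ be $\Phi$ restricted to the times at which all events of $\mathbf e$ are big.

**Lemma 5.3.3.**
$$\Psi(\Phi)\ge\pi_T^2\int\nu(d\mathbf e)\int\Phi^{\mathbf e}\,\mathbb E_{t,x}\,g\big(\pi_TN_1\cdots N_mA_{\mathbf s}(\Phi^{\mathbf e})\big).$$

*Proof.* By monotone convergence we may take $\tau$ finite. At most one tuple can equal the set of all events that are big at $t$. The Mecke formula therefore gives
$$\Psi(\Phi)\ge\int\nu(d\mathbf e)\int\Phi^{\mathbf e}\,\mathbb E^{\mathbf e}_{t,x}[g(F(\Phi^{\mathbf e}));\ \text{no other event is big at }t].\tag{5.3.1}$$

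Fix $\mathbf e$. For $1\le i\le m$, delete the events before $s_i$ whose level satisfies $j_i\le j<j_{i+1}$. This decreases $F$. The deleted events are independent of the remaining tree, and they contain no big event with probability at least $\pi_T$.

What remains is the backward tree of the following *forced clan*. Each level $j$ with $j_i\le j<j_{i+1}$, $i\ge1$, acts only after $s_i\vee\tau_j$. At time $s_i$ the clan's only $(j_i-1)$-unit is replaced by $N_i+1$ copies. Let $Q_{\mathbf e}$ be the intensity of this clan, and put $n=\prod_i(N_i+1)$.

Let $F^*\le F(\Phi^{\mathbf e})$ count, at each time $u$, only the particles whose ancestral line has no unforced event that is big at $u$. By Lemma A.1.1, the inner integral in (5.3.1) is at least
$$\pi_Tn^{-1}Q_{\mathbf e}[F^*g(F^*)]=\pi_Tn^{-1}Q_{\mathbf e}[\psi(F^*)].$$

In the forced clan, condition on the configuration $\eta$ just before $s_1$ and on the genealogies of the $j_i$-units during $[s_i,s_{i+1})$. The corresponding variables $\eta,Z^1,\dots,Z^m$ are governed by $Q_{\mathbf s}$. As in Lemma 5.3.2(a), the conditional mean of $F(\Phi^{\mathbf e})$ is $nA_{\mathbf s}(\Phi^{\mathbf e})$.

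During $[s_i,s_{i+1})$, unforced events with level in $M$ have level at most $j_i$, so they have not been conditioned on. By Lemma A.1.1, applied to each period, they form a Poisson process along an ancestral line when first moments are computed. Hence the conditional mean of $F^*$ is at least $\pi_TnA_{\mathbf s}(\Phi^{\mathbf e})$.

Convexity of $\psi$ and Lemma 5.3.2(b) now give
$$n^{-1}Q_{\mathbf e}[\psi(F^*)]\ge n^{-1}Q_{\mathbf s}[\psi(\pi_TnA_{\mathbf s}(\Phi^{\mathbf e}))]=\pi_T\int\Phi^{\mathbf e}\,\mathbb E_{t,x}\,g(\pi_TnA_{\mathbf s}(\Phi^{\mathbf e})).$$
Finally, $n\ge N_1\cdots N_m$. □

Fix $0=t_0<t_1<\dots<t_q$ and test functions $\varphi_i$, and put
$$\Phi_T=\sum_i1_{(Tt_{i-1},Tt_i]}\varphi_i,\qquad \chi=\sum_i\langle\lambda,\varphi_i\rangle1_{(t_{i-1},t_i]}.\tag{5.3.2}$$
By Lemma 5.3.2(b),
$$I_T:=\int Q_{\mathbf s}[A_{\mathbf s}(\Phi_T)^{1+\beta}]\,d\mathbf s=\int\Phi_T\int_{s_m<t}\mathbb E_{t,x}A_{\mathbf s}(\Phi_T)^\beta\,d\mathbf s.\tag{5.3.3}$$

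**Proposition 5.3.1.** $\Psi(\Phi_T/a_T)=c_*I_T/(T\ell_T)+o(1)$.

*Proof.* Introduce the measure
$$\mathfrak m_T=(T\ell_T)^{-1}\Phi_T(t,x)\,r^{-m}b_T(r)^\beta\,1_{\{s_m<t\}}\,d\mathbb P_{t,x}\,d\mathbf s\,\lambda(dx)\,dt$$
and the variable $\tilde A=r^{m/\beta}A_{\mathbf s}(\Phi_T)/b_T(r)$. Then $I_T/(T\ell_T)=\int\tilde A^\beta\,d\mathfrak m_T$.

The $r$-marginal of $\mathfrak m_T$ is at most $C\ell_T^{-1}b_T(r)^\beta\,dr/r$ on $[1,\infty)$. This and Lemma 5.3.2(c) give three facts.

* The total mass, $\int\tilde A^\gamma\,d\mathfrak m_T$, and all moments of $\log r/\log T$ are bounded.
* We have $C^{-1}\log T\le\log(a_T/b_T(r))\le C\log(Tr)$.
* The ratio $\log(a_T/b_T(r))/\log T$ tends to $\vartheta$ in measure. Indeed, up to a small mass, $r$ is of order $T$ if $\Delta>0$, at most $T$ if $\Delta=0$, and bounded if $\Delta<0$.

*Upper bound.* Write $F(\Phi_T)=F''+\sum F_{\mathbf e}$, the sum being over the tuples in $\Pi$ with $\min N_i\ge r^{1/\beta}$. Take a chain that contributes to $F''$ and has age in $[2^n,2^{n+1})$. At some level $j\in M$ it has either no event or a mark below $2^{(n+1)/\beta}$.

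In (5.1.2) we may therefore omit the larger marks from that $U_j$. Since $E[N_1;N_1\le z]\le Cz^{1-\beta}$, the truncated factor has bounded mean. Jensen's inequality in this factor and Lemma 5.3.1(a) give
$$\mathbb E_{t,x}g(F''/a_T)\le C\sum_n\omega_{m-1}(b_T(2^n)/a_T)\le Ca_T^{-\beta}\ell_T(\log T)^{m-2}.$$
The resulting contribution to $\Psi(\Phi_T/a_T)$ is $O(1/\log T)$.

For the sum over tuples use subadditivity of $g$, the Mecke formula, concavity of $g$ and Lemma 5.3.2(a). With $y=A_{\mathbf s}(\Phi_T)/a_T$ and $z=r^{1/\beta}$ we get
$$\Psi(\Phi_T/a_T)\le V_M\int\tilde A^\beta\,\frac{\Lambda(y,z)}{y^\beta(\log T)^{m-1}}\,d\mathfrak m_T+o(1),\tag{5.3.4}$$
where the integrand is $0$ if $y=0$.

Here $yz^m=\tilde Ab_T(r)/a_T$. By Lemma 5.3.1(b), the fraction tends in measure to $c_m\vartheta^{m-1}$ on $\{\delta\le\tilde A\le1/\delta\}$, for each $\delta>0$. The whole integrand is at most
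$$C(\tilde A^{\beta/2}+\tilde A^\beta)(1+\log r/\log T)^{m-1}.$$
Since $\gamma>\beta$, Hölder's inequality makes the complementary set uniformly negligible as $\delta\to0$. This proves the upper bound.

*Lower bound.* In Lemma 5.3.3 keep only the region $r\le T^2$, $\min N_i\ge z':=(T^{2\varepsilon}r)^{1/\beta}$. There all events of $\mathbf e$ are big at every $u$ with $s_m<u\le t+(T^\varepsilon-1)r$.

Let $A'$ be $A_{\mathbf s}(\Phi_T)$ restricted to these times, and normalize it to $\tilde A'$ as before. Lemma 5.3.2(d) gives $\int(\tilde A-\tilde A')^\gamma\,d\mathfrak m_T\to0$. Also $\mathfrak m_T(r>T^2)\to0$.

Up to a factor tending to $1$, we obtain as a lower bound the right side of (5.3.4) restricted to $r\le T^2$, with $\tilde A'$, $y'=\pi_TA'/a_T$ and $z'$ in place of $\tilde A$, $y$ and $z$. Now
$$y'z'^m=\pi_TT^{2m\varepsilon/\beta}\tilde A'b_T(r)/a_T.$$
For small $\varepsilon$ the preceding argument applies with $\vartheta-2m\varepsilon/\beta$ in place of $\vartheta$. Let $\varepsilon\to0$. □

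### 5.4. Monotonicity under rescaling

**Lemma 5.4.1.** Consider a clan started from a singleton, with any motion and finite starting times. Let $F=\sum_i\langle X_{u_i},f_i\rangle$ be a finite sum with bounded $f_i\ge0$. Then $n^\Sigma E^{(n)}\psi(n^{-\Sigma}F)$ is nonincreasing in $n\ge1$. So is $n^{-a\Sigma}E^{(n)}F^{1+a}$, for $0<a<1$.

*Proof.* Fix a level $j$ and multiply only its rate by $p^{-\beta_j}$, $0<p\le1$. We claim that $p^{-1}E[1-e^{-pF}]$ increases as $p$ decreases.

Condition on the genealogical tree of the $j$-units, whose law does not depend on $p$. Given this tree, different members of a $j$-unit have independent futures. At a point of the tree, let $1-pv(\mu)$ be the conditional expectation of $e^{-pF_\mu}$, where $F_\mu$ is the future contribution of one member $\mu$. We compute $v$ backward in time, starting from $v=0$. There are three operations.

* Along an edge, $v_t=\mathcal S_tv_0-\frac{V_j}{1+\beta_j}\int_0^t\mathcal S_{t-s}(v_s^{1+\beta_j})\,ds$. Here $\mathcal S$ is the semigroup of a $(j-1)$-unit, edges are subdivided at the starting times, and the integral is absent before $\tau_j$. The equation does not contain $p$, and its bounded nonnegative solution is unique.
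* At a vertex whose children have values $v_1,\dots,v_l$, we have $v=p^{-1}\big(1-\prod_i(1-pv_i)\big)=\sum_iv_i\prod_{i'<i}(1-pv_{i'})$.
* At time $u_i$, with $f=\langle\mu,f_i\rangle$, the value $v$ becomes $p^{-1}(1-e^{-pf})+e^{-pf}v$.

By its probabilistic meaning, each operation is increasing in its inputs on $[0,1/p]$. For fixed inputs, each is nonincreasing in $p$. The tree is finite up to the last $u_i$, so induction proves the claim.

Since $EF$ does not depend on the rates, $p^{-1}E\psi(pF)$ decreases as $p$ decreases. Apply this to each level in turn, with $p=n^{-1/\beta_j}$. The last assertion follows from $y^{1+a}=C_a\int_0^\infty\psi(\theta y)\theta^{-2-a}\,d\theta$. □

For a motionless clan the lemma also holds for $F=\int Z_uh(u)\,du$, with $h\ge0$ bounded and of bounded support. Indeed, $Z$ is a step function, so $F$ is an a.s. limit of finite sums, and the claim in the proof passes to the limit.

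**Lemma 5.4.2.** Let the motion be $\alpha$-stable, $\beta<1$, $\tau$ finite and $\delta>0$. For the system with starting times $T\tau$,
$$T^{m-1-\beta\Delta}\,Q_{T\mathbf s}\big[A_{T\mathbf s}(1_{[T(s_1+\delta),\infty)}\Phi_T)^{1+\beta}\big]\longrightarrow K^{\tau,\delta}_{\mathbf s}(\chi),$$
boundedly in $\mathbf s$. The limit is positive if $s_1>\tau_k$ and $\int_{s_m+\delta}^\infty\chi>0$.

*Proof.* For $f=(f_u)\ge0$ supported in $u\le t_q$, put
$$\|f\|_{(n)}^{1+\beta}=n^{-\beta\Sigma'}Q^{(n)}_{\mathbf s}\Big[\Big(Z^1_{s_2}\cdots Z^{m-1}_{s_m}\int_{s_m}^\infty Z^m_u\langle\eta,f_u\rangle\,du\Big)^{1+\beta}\Big].$$
Applying Lemma 5.4.1 to one block at a time shows that this is nonincreasing in $n$.

All levels in the blocks have $\beta_j>\beta$. By (A.1.1) and (5.1.1), the number of particles in their backward trees has a bounded moment of order $\beta$ over bounded times. The Palm formula and Minkowski's inequality give
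$$\|f\|_{(n)}^{1+\beta}\le\|f\|_{(1)}^{1+\beta}\le C\sup_u\langle\lambda,f_u\rangle\,\sup_u\|f_u\|_\infty^\beta.\tag{5.4.1}$$

Rescale time by $T$ and space by $T^{1/\alpha}$. The rates are multiplied by $T$, the initial intensity by $T^\kappa$, and the integral in (4.1) by $T^{1-\kappa}$. We have
$$\kappa+(1-\kappa)(1+\beta)+\beta\Sigma'=1+\beta\Delta-m.$$
So the expression in the lemma equals $\|f^T\|_{(T)}^{1+\beta}$, where
$$f^T_u=1_{\{u\ge s_1+\delta\}}\sum_i1_{(t_{i-1},t_i]}(u)\,P_{u-s_1}\big(T^\kappa\varphi_i(T^{1/\alpha}\cdot)\big).$$
These functions are bounded in $L^1$ and converge uniformly to $f_u=1_{\{u\ge s_1+\delta\}}\chi(u)p_{u-s_1}$. By (5.4.1), $\|f^T\|_{(T)}-\|f\|_{(T)}\to0$. Finally, $\|f\|_{(T)}$ decreases to its infimum.

For positivity, restrict $f$ to $u\ge s_m+\delta$ and fix the initial position of the clan. Let $H$ be the variable inside the power. Its mean is positive and independent of $n$, while $P(H>0)\le Cn^{-\Sigma'}$ by Lemma 5.2.1(a). Hölder's inequality gives $n^{-\beta\Sigma'}EH^{1+\beta}\ge C^{-\beta}(EH)^{1+\beta}$. □

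### 5.5. The fluctuation theorems

The variable $Y(\Phi)$ is a compensated Poisson integral of $F(\Phi)$. Apply Chebyshev's inequality to the clans with $F\le y$, and Markov's inequality to the others. This gives
$$P(|Y(\Phi)|>y)\le CQ[(F/y)^2\wedge(F/y)]\le C\Psi(\Phi/y).\tag{5.5.1}$$

Suppose that $\Psi(\Phi_T/a_T)$ converges for every choice in (5.3.2), and that the limit tends to $0$ when the $\varphi_i$ are multiplied by a factor tending to $0$. By (5.5.1), the vectors of normed increments are then tight. Their Laplace transforms converge on the positive orthant, and in particular the exponentials are uniformly integrable. A law is determined by its Laplace transform on an open set, so the finite-dimensional distributions converge (compare Ref. 11).

In the persistent range it therefore suffices, by Proposition 5.3.1, to find $\lim I_T/(T\ell_T)$. This limit is homogeneous of degree $1+\beta$, which gives stability.

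*Proof of Theorem 2.3.3 and Theorem 3.1.1(b).* Here $\Delta\le0$. In equilibrium, with $s_1=0$, put
$$D_\varphi(t)=\int\varphi(x)\int_{s_m<t}\mathbb E_{t,x}A_{\mathbf s}(\varphi)^\beta\,d\mathbf s'\,\lambda(dx).$$
By Lemma 5.3.2(c), $D_\varphi(t)\le C(1+t)^{\beta\Delta-1}$. We claim that
$$I_T=T\sum_i(t_i-t_{i-1})\int_0^TD_{\varphi_i}(t)\,dt+o(T\ell_T).\tag{5.5.2}$$

In (5.3.3), the times $t$ within $\delta T$ of some $Tt_i$ contribute $O(\delta T\ell_T)$. For any other $t$ in the $i$-th interval, $\Phi_T=\varphi_i$ on $[t-\delta T,t+\delta T]$, and all levels act after $t-\delta T$. By Lemma 5.3.2(c) and (d), the integral over $x$ and $\mathbf s$ differs from $\int_0^TD_{\varphi_i}$ by at most
$$C\int_1^\infty\min\big\{b_T(r),\,r^\Delta(r/\delta T)^{\varepsilon_0}\big\}^\beta\,\frac{dr}r=o(\ell_T).$$
Letting $\delta\to0$ proves (5.5.2).

If $\Delta<0$, then $\int_0^\infty D_\varphi$ is finite. It equals $K(\varphi)$ by Lemma 5.3.2(b), and it is positive for $\varphi\neq0$. This proves Theorem 2.3.3.

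Let $\Delta=0$ and let the motion be stable. By Lemma 5.3.2(b), the integral in (4.3) equals $\int_L^{2L}D_\varphi$. In that integral, replace $A_{\mathbf s}(\varphi)$ by $A_{\mathbf s}(1_{[\delta L,L/\delta]}\varphi)$, and start all levels at $-L/\delta$. By Lemma 5.3.2(c) and (d), the change is at most $C(\delta^\beta+\delta^{\varepsilon_0\beta})$, uniformly for large $L$.

For $y,z\ge0$ and $\theta>0$,
$$0\le\frac{(y+\theta z)^{1+\beta}-y^{1+\beta}}{(1+\beta)\theta}-zy^\beta\le\theta^\beta z^{1+\beta}.$$
Hence, up to an error $C\theta^\beta$, the modified integral is a difference quotient of integrated moments of order $1+\beta$. By Lemma 5.4.2 each of these converges, as $L\to\infty$, to a constant times $\langle\lambda,\varphi\rangle^{1+\beta}$. Letting $\theta\to0$ and then $\delta\to0$ proves that the limit (4.3) exists and has the stated form.

The limit is positive by Lemma 5.4.2, because $A_{\mathbf s}(\varphi)\ge A_{\mathbf s}(1_{[L,2L]}\varphi)$. Summing over dyadic intervals gives $\int_0^TD_\varphi\sim K_0\langle\lambda,\varphi\rangle^{1+\beta}\log T$. With (5.5.2), this proves Theorem 3.1.1(b). □

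*Proof of Theorem 3.1.1(a).* Here $0<\Delta<1$. Let $I_T^\delta$ be obtained from $I_T$ by using the starting times $T(\tau\vee(-1/\delta))$ and restricting $\Phi_T$ to $u\ge s_1+\delta T$. By Lemma 5.4.2, $I^\delta_T/(T\ell_T)$ converges to the integral in (4.4).

Compare $I_T$ and $I_T^\delta$ in the second form of (5.3.3). Lemma 5.3.2(d) controls the change of starting times. Lemma 5.3.2(c) controls the omitted range $r\le1+\delta T$ and the omitted part of $\Phi_T$, which has duration $\delta T$. For large $T$, after the substitution $r=T\rho$, we get
$$0\le\frac{I_T-I^\delta_T}{T\ell_T}\le C\delta^{\beta\Delta}+C\int_0^\infty\rho^{\beta\Delta}\min\{1,\rho^{-1},(\delta\rho)^{\varepsilon_0}\}^\beta\,\frac{d\rho}\rho .$$
The right side tends to $0$ with $\delta$, by dominated convergence. Thus $I_T/(T\ell_T)\to K^\tau(\chi)<\infty$. The limit is positive for $\chi\ne0$ by Lemma 5.4.2.

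The limit depends on the test functions only through $\chi$, so the limiting field has the form $\langle\lambda,\varphi\rangle\zeta_t$. Self-similarity follows from the regular variation of $a_T$.

For tightness let $\Phi$ have duration $hT$, $0<h\le1$. The numbers $b_{hT}(2^n)$ are at most $(hT)^\Delta$ and decay geometrically as $2^n$ moves away from $hT$. Lemmas 5.1.1 and 5.3.1(a) give
$$\Psi(\Phi/a_T)\le C\frac{hT}{a_T}\,\omega_m\Big(\frac{(hT)^\Delta}{a_T}\Big)\le Ch^{1+\beta\Delta}\big(\log(e/h)\big)^{m-1}.$$
For $y\le1$, concavity of $g$ gives $\Psi(\Phi/y)\le y^{-2}\Psi(\Phi)$. By (5.5.1), a normed increment over an interval of length $h$ exceeds $h^{\beta\Delta/4}$ in absolute value with probability at most $Ch^{1+\beta\Delta/4}$. Dyadic chaining yields tightness in $C[0,\infty)$. □

*Proof of Theorem 3.1.2.* (a) Now $\Delta=1$ and $b_T(r)=r\wedge T$. Fix $0<a<\beta$. Let $\Phi$ have duration $hT$, $h\le1$, and be supported in $[0,Tt_q]$. As $\tau=0$, only terms with $2^n\le CT$ occur in (5.1.2). Hence
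$$Q[(F(\Phi)/T)^{1+a}]=T^{-1-a}\int\Phi\,\mathbb E_{t,x}F(\Phi)^a\le Ch^{1+a}\log(e/h).\tag{5.5.3}$$
Since $\psi(y)\le y^{1+a}$, tightness follows as above.

Let $F_l$ be the part of $F=F(\Phi_T)$ coming from $(l\delta T,(l+1)\delta T]$. For $l\ge1$ let $F_l'$ be its conditional mean given the clan up to time $(l-1)\delta T$, and put $F'=\sum_{l\ge1}F'_l$. The variables $F_l-F'_l$ with $l$ of a fixed parity are martingale differences.

The inequality of von Bahr and Esseen⁽²⁾ states that $E|\sum d_l|^{1+a}\le2\sum E|d_l|^{1+a}$ for martingale differences $d_l$. With (5.5.3) it gives
$$Q\big[|(F-F')/T|^{1+a}\big]\le C\delta^a\log(e/\delta).$$
Since $|\psi(y)-\psi(y')|\le|y-y'|(y+y')^a$, Hölder's inequality shows that $Q[\psi(F/T)]-Q[\psi(F'/T)]\to0$ as $\delta\to0$, uniformly in $T$.

After rescaling,
$$Q[\psi(F'/T)]=T^\Sigma Q^{(T)}\Big[\psi\Big(T^{-\Sigma}\sum_l\langle X_{(l-1)\delta},f^T_l\rangle\Big)\Big],$$
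where $f_l^T\to f_l=\int_{l\delta}^{(l+1)\delta}\chi(u)p_{u-(l-1)\delta}\,du$ in $L^1$. As $\psi$ is 1-Lipschitz, we may replace $f_l^T$ by $f_l$. The expression then converges, by Lemma 5.4.1. Hence $\Psi(\Phi_T/T)$ has a limit that depends only on $\chi$.

If $\chi\ne0$, choose $\delta$ and $l\ge2$ with $f_l\ne0$. For each initial position, $P(F'_l>0)\le CT^{-\Sigma}$ by Lemma 5.2.1(a). Two applications of Jensen's inequality give
$$\lim_TQ[\psi(F/T)]\ge\liminf_TQ[\psi(F'_l/T)]\ge C\big\langle\lambda,\psi(P_{(l-1)\delta}f_l/C)\big\rangle>0 .$$
By (5.5.1) and (5.5.3) the normed variables are uniformly integrable, so the limit is centered. It is therefore nondegenerate.

(b) Split the time integral at $\delta T$ and use Lemma 5.2.1(a):
$$Q[1\wedge F(1_{[0,T]}\varphi)/T]\le\delta\langle\lambda,\varphi\rangle+\big\langle\lambda,\ T^{-1}G_T\varphi\wedge C(\delta T)^{-\Sigma}\big\rangle .$$
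The last term tends to $0$ by (M2), since $\kappa<\Sigma$. Let $\delta\to0$. □

## APPENDIX

### A.1. The backward tree and the Palm formula

Let the starting times be finite, and here not necessarily negative. The *backward tree* $\mathbb P_{t,x}$ is built from two independent objects.

* The *spine* $(W_s)_{s\le t}$ is the motion run backward from $W_t=x$.
* $\Pi$ is a Poisson process of *events* $(s,j,N)$. Events of level $j$ occur at rate $V_j$ on $(\tau_j,t)$, and their *marks* $N$ have generating function $1-(1-z)^{\beta_j}$.

Start with a singleton carried by the spine. Until time $t$ the units containing the spine are never removed. At an event $(s,j,N)$, the spine's $(j-1)$-unit receives $N$ additional copies. Units not containing the spine follow the ordinary dynamics, and after time $t$ all units do so.

**Lemma A.1.1.** For every measurable $H\ge0$,
$$Q\Big[\sum_{v\text{ alive at }t}H(\text{clan},v)\Big]=\int\mathbb E_{t,x}H(\text{tree},\text{spine})\,\lambda(dx).$$
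Under this identity, the branching events of the units containing ancestors of $v$ correspond to $\Pi$, each mark being the offspring number minus one. If the only $(j-1)$-unit is replaced by $N+1$ copies at a fixed time $s<t$, the identity holds with the event $(s,j,N)$ added and the right side multiplied by $N+1$.

*Proof.* Use induction on $k$. For $k=0$ this is reversibility of the motion.

The $(k-1)$-units form a critical Galton–Watson tree, and their contents evolve independently along its edges. Summing over the units alive at $t$ gives the classical size-biased tree (Ref. 9). It has an immortal marked line with events at rate $V_k$, and all its other lines are ordinary. The generating function of the number of additional offspring is the derivative of the offspring generating function, namely $1-(1-z)^{\beta_k}$.

The content along the marked line follows the $(k-1)$-level dynamics. Sum over its particles and apply the induction hypothesis. The side lines start from copies of this content, as required. A forced replacement gives $N+1$ equivalent choices for the marked line. □

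The *chain* of a particle in the tree is the list of events at which it, or an ancestor, was placed in an additional copy. After such an event of level $j$, the particle is outside the spine's $(j-1)$-unit. So both times and levels increase strictly along a chain. The *age* of a chain with first time $\sigma$ is $1+t-\sigma$. The empty chain has age $1$.

Given $\Pi$ and $W$, criticality shows that the particles with a given chain have mean measure $(\prod N)\,\delta_{W_\sigma}P_{u-\sigma}$ at each time $u$ after its last event. Here the product is over the marks of the chain. Averaging over $W$, their mean measure given $\Pi$ is
$$\Big(\prod N\Big)\,\delta_xP_{u+t-2\sigma}.\tag{A.1.1}$$
For the empty chain it is $\delta_xP_{|u-t|}$.

### A.2. Infinite starting times

Deleting some events, together with all particles whose chains use them, leaves the tree built from the remaining events. The trees therefore increase as $\tau$ decreases. When some $\tau_j=-\infty$, we define $\mathbb P_{t,x}$ by their union.

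For finite $\tau$ and bounded $\Phi\ge0$ with compact support, Lemma A.1.1 gives the Laplace exponent of the system's occupation measure:
$$-\log E\exp\Big\{-\int\langle X_u,\Phi_u\rangle\,du\Big\}=\int\Phi\,\mathbb E_{t,x}[1-g(F(\Phi))].$$
The right side converges monotonically as $\tau$ decreases. The intensities are fixed, which gives tightness. So the occupation measures converge in distribution to an infinitely divisible random measure.

For finite $\tau$, the derivative of the exponent in a direction $\Phi'\ge0$ is $\int\Phi'\,\mathbb E_{t,x}e^{-F(\Phi)}$. Integrated along a segment, this identity passes to the limit by bounded convergence.

If $\kappa>\Sigma$, the limiting tree is locally finite by Lemma 5.1.1, and it is never empty. Comparison with the Lévy–Khinchin formula (Kallenberg⁽¹³⁾) then shows that the limit has intensity $du\,\lambda(dx)$ and no deterministic part. It also shows that the Palm measures of its canonical measure $Q$ are the laws of the limiting trees. The same argument applies to $X_t$ at a fixed time.
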